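# The fractional Fourier law for measurable conductivities: well-posedness and the sharp contrast 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo and Gantner proposed to model anomalous heat conduction in an inhomogeneous body by replacing the vector operator $T=\sum e_ja_{jk}(x)\partial_k$ in Fourier's law with a fractional power. We find the exact range of contrasts for which this is always possible in $\mathbb R^3$. If the eigenvalues of the conductivity lie in $[\lambda,\Lambda]$ with $\Lambda<4\lambda$, then $T$ has a bounded $H^\infty$-calculus, its fractional powers have Sobolev domains, and the fractional heat equation is well posed. The coefficients need only be measurable. If $\Lambda\ge4\lambda$, then $T$ is not closable for generic coefficients, and its $S$-resolvent set is empty for some smooth ones. We also find the exact criterion for polycrystals.

## 1. Introduction

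Let $V$ be the real Clifford algebra $\mathbb R_n$, $n\ge2$, with generators $e_1,\dots,e_n$ satisfying $e_j^2=-1$, or let $n=3$ and $V=\mathbb H$. A *conductivity* is a bounded, measurable, uniformly positive definite, symmetric matrix field $A=(a_{jk})$ on $\mathbb R^n$. On $V$-valued functions put
$$T=T_A=\sum_{j,k}e_j\,a_{jk}(x)\,\partial_k,\qquad D=\sum_je_j\partial_j .$$
For a real temperature $u$, the vector $-Tu$ is the heat flux $-A\nabla u$.

Colombo and Gantner [CG1] proposed to keep conservation of energy and to replace $T$ by a fractional power, defined through the $S$-spectrum. This gives the equation
$$\partial_\tau u=\operatorname{div}\operatorname{Vec}p_\alpha(T)u+f,\qquad u(0)=u_0,\qquad 0<\alpha<1. \tag{1}$$
Here $p_\alpha(z)=\pm(\pm z)^\alpha$ for $\pm\operatorname{Re}z>0$, and Vec takes the coefficients of $e_1,\dots,e_n$. This is the formulation of [CMS2]. The version in [CG1] has $p_\alpha(T)+|T|^\alpha$ in place of $p_\alpha(T)$, where $|T|=(T^2)^{1/2}$. The two agree for $V=\mathbb R_n$. Section 7 treats the extra term that appears for $V=\mathbb H$.

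The basic questions are for which materials the fractional power exists, and whether (1) can be solved.

### Previous results

The paper [CG1] treats $D$ and one operator conjugate to $D$. Later work, including [CG2, CDP, CMS1], inverts $T^2-2\operatorname{Re}(s)T+|s|^2$ by the Lax–Milgram lemma, which requires differentiating the coefficients. On $\mathbb R^n$, $n\geq 3$, the hypothesis of Colombo, Mantovani and Schlosser [CMS1] is that $A=\operatorname{diag}(a_j)$ is $C^1$ and
$$C_S\Big(\sum_{j,l}\|a_l\partial_la_j\|_{L^n}^2\Big)^{1/2}<\big(\min_j\inf a_j\big)^2, \tag{2}$$
where $C_S$ is the Sobolev constant. Building on this, [CMS2] proves bisectoriality and constructs $p_\alpha(T)$. Mantovani and Schlosser [MS] then obtain a bounded $H^\infty$-calculus from the m-accretivity of $T^2$, and use it to study the domains of the powers.

These results exclude a body made of two materials. To our knowledge, well-posedness of (1) has not been proved for any general class of variable coefficients, and no conductivity on $\mathbb R^n$ was known for which the construction fails.

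### New results

For $n=3$ we consider two kinds of sets $\mathcal K$ of symmetric matrices.

* **(I) Bounded contrast.** $\mathcal K$ consists of the matrices with eigenvalues in $[\lambda,\Lambda]$, where $0<\lambda<\Lambda$. We call it *subcritical* if $\Lambda<4\lambda$.
* **(II) Polycrystals.** $\mathcal K$ consists of the matrices with given eigenvalues $0<k_1\le k_2\le k_3$. We call it *subcritical* if $\sqrt{k_3}<\sqrt{k_1}+\sqrt{k_2}$.

**Theorem 1 (sharp dichotomy in $\mathbb R^3$).**

(a) *If $\mathcal K$ is subcritical, there is $\kappa>0$ such that every measurable $A:\mathbb R^3\to\mathcal K$ satisfies*
$$\operatorname{Re}\langle T_Au,Du\rangle\ge\kappa\|Du\|^2\qquad(u\in H^1). \tag{G}$$
*Hence the conclusions of Theorems 2 and 3 hold.*

(b) *Suppose $\mathcal K$ is not subcritical. Give the measurable diagonal fields $A:\mathbb R^3\to\mathcal K$ the $L^1_{\rm loc}$ topology. For all $A$ in a dense $G_\delta$ set, the graph $\{(u,T_Au):u\in C_c^\infty\}$ is dense in $L^2\times L^2$. In particular, $T_A$ is not closable.*

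(c) *In case (I) with $\Lambda\ge4\lambda$, there is a smooth diagonal $A:\mathbb R^3\to\mathcal K$ such that every closed extension of $T_A|_{C_c^\infty}$ has empty $S$-resolvent set. There is also a smooth diagonal $A:\mathbb R^3\to\mathcal K$, with all derivatives bounded and $\|\nabla A\|_\infty$ as small as we wish, for which no extension is bisectorial.*

The next two theorems hold in every dimension.

**Theorem 2 (functional calculus).** *Under (G), the operator $T$ with domain $H^1$ is injective and bisectorial, and has a bounded $H^\infty$-calculus. For $0<\alpha\le1$, both $p_\alpha(T)$ and $|T|^\alpha$ have domain $H^\alpha$, and*
$$\|p_\alpha(T)u\|\simeq\||T|^\alpha u\|\simeq\|(-\Delta)^{\alpha/2}u\|.$$

Put $\sigma=(1+\alpha)/2$ and $[u]=\|(-\Delta)^{\sigma/2}u\|$.

**Theorem 3 (fractional heat equation).** *Assume (G), and let $0<\alpha<1$ and $0<\tau_0<\infty$.*

(a) *The form $\mathfrak a(u,v)=\langle p_\alpha(T)u,Dv\rangle$ extends from $H^1$ to $H^\sigma$. With constants independent of $\alpha$,*
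$$|\mathfrak a(u,v)|\le C[u][v],\qquad \operatorname{Re}\mathfrak a(u,u)\ge c[u]^2 .$$

(b) *For real $u_0\in L^2$ and $f\in L^2(0,\tau_0;H^{-\sigma})$, equation (1) has a unique weak solution in $L^2(0,\tau_0;H^\sigma)\cap H^1(0,\tau_0;H^{-\sigma})$. This remains true for bounded measurable $A(\tau,x)$ satisfying (G) uniformly in $\tau$.*

(c) *If $A$ is independent of time and $f=0$, the solutions form an analytic contraction semigroup on $L^2$. As $\alpha\to1$, they converge weakly in $L^2((0,\tau_0)\times\mathbb R^n)$ to the solution of $\partial_\tau u=\operatorname{div}(A\nabla u)$, $u(0)=u_0$.*

Condition (G) also holds for isotropic conductivities of any contrast and for conductivities of small mean oscillation. In $\mathbb R^3$ it holds throughout the earlier class (2). See Proposition 4.

### Methods and credit

The proof of (G) is in the tradition of Cordes and Talenti [Co, Ta]; see [K] for first-order systems. The condition in (II) is the three-dimensional Cordes condition. Cordes's method rescales $A$ pointwise, which changes the spectrum of $T_A$. We need an inequality without rescaling, and in three dimensions it has the same contrast threshold.

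Theorem 2 uses the method that solved Kato's square root problem [AHLMT, AKM]. That resolvent bounds imply a bounded calculus is a principle established for related systems in [HMP]. We give a direct proof, since $T$ is generally not a multiplication operator composed with $D$.

The counterexamples use the idea of staircase laminates [F, CFM]. The cyclic splitting resembles polycrystal constructions of Nesi and Milton [NM].

## 2. Conventions

Left multiplication by $e_j$ is skew-symmetric for the Euclidean inner product on $V$. We complexify to $W=V\otimes\mathbb C$, with $i$ commuting with the $e_j$, and write $\|\cdot\|$ for $L^2$ norms and operator norms. The operator $D$ is self-adjoint with domain $H^1$, and
$$D^2=-\Delta,\qquad \|Du\|=\|\nabla u\|,\qquad \|T_Au\|\le\sqrt n\,\|A\|_\infty\|Du\|.$$
Under (G), implicit constants depend only on $n$, $\kappa$ and $\|A\|_\infty$.

The $S$-spectral theory reduces to that of the complexification. If $s$ is a quaternion or paravector and $z=\operatorname{Re}s+i|\operatorname{Im}s|$, then
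$$T^2-2\operatorname{Re}(s)T+|s|^2=(T-z)(T-\bar z).$$
So $s$ is in the $S$-resolvent set exactly when $z$ is in the complex resolvent set. The two notions of bisectoriality agree, and amount to $\|(T-it)^{-1}\|\le C/|t|$ for real $t\ne0$. For intrinsic functions such as $p_\alpha$, the two functional calculi agree, as one sees by pairing $z$ with $\bar z$ in the Cauchy integral; compare [CG1] and [MS, §2].

For bisectorial $T$ write $R_t=(T-it)^{-1}$. Put $R_t^0=(D-it)^{-1}$ and $c_\alpha=\pi^{-1}\cos(\pi\alpha/2)$. For $u\in\operatorname{dom}T$, the Balakrishnan formulas read
$$p_\alpha(T)u=c_\alpha\int_0^\infty t^\alpha(R_t+R_{-t})u\,dt, \tag{3}$$
$$|T|^\alpha u=2c_\alpha\tan\frac{\pi\alpha}2\int_0^\infty t^{\alpha-1}\big(u-t^2(T^2+t^2)^{-1}u\big)\,dt. \tag{4}$$
Both integrals converge absolutely in $L^2$. For (3), note that $(R_t+R_{-t})u=2R_tR_{-t}Tu$.

## 3. The inequality (G)

Let $\bar a(x)$ be the mean of the eigenvalues $a_j(x)$ of $A(x)$, and let $\delta(x)^2=\sum_j(a_j(x)-\bar a(x))^2$.

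**Proposition 4.** *Each of the following conditions implies (G).*

(i) *For some constants $\mu,\kappa>0$,*
$$\bar a-\frac{\delta^2}{2\mu}-\frac{n-1}{2n}\,\mu\ \ge\ \kappa\quad\text{a.e.} \tag{5}$$

(ii) *$A=a(x)I$.*

(iii) *$A\ge\lambda I$ and $\|A\|_{\rm BMO}\le\varepsilon_n\lambda$, where $\varepsilon_n>0$ is a dimensional constant.*

(iv) *$n\in\{3,4\}$ and $A$ is diagonal, $C^1$, and satisfies (2).*

*Proof.* (i) At a fixed point, choose orthonormal eigenvectors $\xi_j$ of $A$ and regard them as elements of $V$. Put $v_j=\xi_j\,\partial_{\xi_j}u$. Then
$$Tu=\sum a_jv_j,\qquad Du=\sum v_j,\qquad|\nabla u|^2=\sum|v_j|^2.$$
Let $\rho^2=\sum|v_j-Du/n|^2=|\nabla u|^2-|Du|^2/n$. Since
$$Tu-\bar aDu=\sum(a_j-\bar a)(v_j-Du/n),$$
we have $|Tu-\bar aDu|\le\delta\rho$. Hence, pointwise,
$$\operatorname{Re}\langle Tu,Du\rangle_W\ge\Big(\bar a-\frac{\delta^2}{2\mu}\Big)|Du|^2-\frac\mu2\rho^2.$$
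Integrate and use $\int\rho^2=(1-\frac1n)\|Du\|^2$.

Part (ii) is immediate, since $T=aD$.

(iii) For $j\ne l$, the real bilinear form $\omega_{jl}(x,y)=\operatorname{Re}\langle e_jx,e_ly\rangle_W$ is antisymmetric, and $\omega_{lj}=-\omega_{jl}$. Expanding gives
$$\operatorname{Re}\langle Tu,Du\rangle\ge\lambda\|\nabla u\|^2+\sum_{j\ne l}\sum_k\int a_{jk}\,\omega_{jl}(\partial_ku,\partial_lu).$$
Each $\omega_{jl}(\partial_ku,\partial_lu)$ is a linear combination of $2\times2$ minors of $\nabla u$. By [CLMS], its norm in the Hardy space $\mathcal H^1$ is at most $C_n\|\nabla u\|^2$. Apply $\mathcal H^1$–BMO duality.

(iv) Take $\lambda=\min_j\inf a_j$ and $u\in C_c^\infty$. We have
$$2\omega_{jl}(\partial_ju,\partial_lu)=\partial_j\omega_{jl}(u,\partial_lu)-\partial_l\omega_{jl}(u,\partial_ju).$$
Integration by parts therefore turns the sum in (iii) into
$$\frac12\int\sum_{j\ne l}\partial_l(a_j+a_l)\,\omega_{jl}(u,\partial_ju).$$
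For fixed $l$ and real $x_j$, one has $\sum_{j\ne l}(x_j+x_l)^2\le n\sum_jx_j^2$. By the Hölder and Sobolev inequalities, the modulus of the last integral is thus at most
$$\frac{\sqrt n}2\int|u||\nabla u|\Big(\sum_{j,l}|\partial_la_j|^2\Big)^{1/2}\le\frac{\sqrt n\,C_S}{2\lambda}\Big(\sum_{j,l}\|a_l\partial_la_j\|_{L^n}^2\Big)^{1/2}\|\nabla u\|^2.$$
For $n\le4$, the constant on the right is less than $\lambda$ by (2). ∎

**Proof of Theorem 1(a).** In case (I), take $\mu=\Lambda-\lambda$. The left side of (5) is a concave function of $(a_1,a_2,a_3)\in[\lambda,\Lambda]^3$, so its minimum is attained at a vertex. When $0,1,2,3$ of the eigenvalues equal $\Lambda$, its values are respectively
$$\lambda-\frac\mu3,\qquad\lambda-\frac\mu3,\qquad\lambda,\qquad\lambda+\frac{2\mu}3 .$$
Thus (5) holds with $\kappa=(4\lambda-\Lambda)/3$.

In case (II), $\bar a$ and $\delta$ are constant. The supremum over $\mu$ of the left side of (5) is $\bar a-\delta\sqrt{2/3}$. This is positive exactly when $(\sum k_j)^2-2\sum k_j^2>0$. With $x_j=\sqrt{k_j}$, the last expression equals
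$$(x_1+x_2+x_3)(x_2+x_3-x_1)(x_1+x_3-x_2)(x_1+x_2-x_3),$$
which is positive in the subcritical case. ∎

## 4. The functional calculus

**Lemma 5.** *Under (G), $T-it:H^1\to L^2$ is bijective for real $t\ne0$, and*
$$|t|\,\|R_t\|+\|DR_t\|\lesssim1,\qquad\|DR_tu\|\simeq\|DR_t^0u\|, \tag{6}$$
$$\operatorname{Re}\langle DR_tu,u\rangle\ge\kappa\|DR_tu\|^2. \tag{7}$$

*Proof.* Let $u=(T-it)w$. Since $\langle Dw,w\rangle$ is real,
$$\operatorname{Re}\langle Dw,u\rangle=\operatorname{Re}\langle Dw,Tw\rangle\ge\kappa\|Dw\|^2.$$
Hence $\|Dw\|\le\|u\|/\kappa$ and $|t|\|w\|\le\|u\|+\|Tw\|\lesssim\|u\|$. These estimates hold uniformly for $(1-\theta)D+\theta T$, $0\le\theta\le1$. The method of continuity gives bijectivity, and we have proved (7) and the first part of (6). The second part follows from
$$R_t-R_t^0=R_t(D-T)R_t^0=R_t^0(D-T)R_t.\qquad∎$$

**Proposition 6.** *Let $T=\sum_kb_k(x)\partial_k$ have bounded measurable matrix coefficients and domain $H^1(\mathbb R^n;W)$. Suppose $J_t=(I+itT)^{-1}$ exists on $L^2$ for real $t\neq0$, and*
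$$\|J_t\|+|t|\,\|\nabla J_t\|\le C_0 .$$
*Then $T$ is injective and bisectorial, and has a bounded $H^\infty$-calculus. The bounds depend only on $n$, $C_0$ and $\max_k\|b_k\|_\infty$.*

*Proof.* Bisectoriality follows from a Neumann series. Letting $t\to\infty$ in $\|\nabla v\|\le C_0\|t^{-1}v+iTv\|$ gives $\|\nabla v\|\le C_0\|Tv\|$. So $T$ is injective. Being bisectorial on a Hilbert space, it therefore has dense range.

Put $\Psi_t=tT(I+t^2T^2)^{-1}=\frac i2(J_t-J_{-t})$. By McIntosh's theorem ([M]; see [AKM, §2] for bisectorial operators), it suffices to prove $\int_0^\infty\|\Psi_tu\|^2\frac{dt}t\lesssim\|u\|^2$, and the same estimate for $\Psi_t^*$. We treat two cases together:

1. $X=\{\nabla v:v\in H^1\}$, and $\Theta_tF=\Psi_t\sum_kb_kF_k$ for $F\in L^2(\mathbb R^n;W^n)$.
2. $X=L^2(\mathbb R^n;W)$, and $\Theta_t=\Psi_t^*$.

In case 1, $\Theta_t\nabla v=\Psi_tTv$. Both required estimates therefore follow from
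$$\int_0^\infty\|\Theta_tF\|^2\frac{dt}t\lesssim\|F\|^2\qquad(F\in X). \tag{8}$$

*Step 1: localization.* If $\phi$ is real, bounded and Lipschitz, and $u=J_{\pm t}g$, then
$$e^\phi u=J_{\pm t}\Big(e^\phi g\pm it\sum_k(\partial_k\phi)\,b_ke^\phi u\Big).$$
If $|\nabla\phi|\le c/t$ with $c$ small, absorption gives $\|e^\phi u\|\le2C_0\|e^\phi g\|$. Take $\phi$ to be $c/t$ times a truncated distance function. For measurable sets $Y,Y'$ we obtain
$$\|1_Y\Theta_t1_{Y'}\|\lesssim e^{-c\operatorname{dist}(Y,Y')/t}.$$

Let $\mathcal D_t$ be the set of dyadic cubes whose side $\ell$ satisfies $\ell/2<t\le\ell$. Let $E_t$ be averaging over these cubes, and write $U_Q$ for the mean of $U$ on $Q$. Summing over annuli extends $\Theta_t$ to $L^2+L^\infty$, with
$$\|\Theta_tU\|_{L^2(Q)}\lesssim\sum_{j\ge1}e^{-c'2^j}\|U\|_{L^2(2^jQ)}\qquad(Q\in\mathcal D_t). \tag{9}$$
Define the matrix $\gamma_t(x)$ by $\gamma_t(x)w=(\Theta_tw)(x)$ for constant vectors $w$. By (9), $\int_Q|\gamma_t|^2\lesssim|Q|$ for $Q\in\mathcal D_t$. Thus $\|\gamma_tE_t\|\lesssim1$.

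On $Q\in\mathcal D_t$ we have $(\Theta_t-\gamma_tE_t)U=\Theta_t(U-U_Q)$. Poincaré's inequality gives
$$\|U-U_Q\|_{L^2(2^jQ)}\lesssim2^{j(n/2+1)}t\|\nabla U\|_{L^2(2^jQ)}.$$
The cubes $2^jQ$ have overlap $O(2^{jn})$, so (9) yields
$$\|(\Theta_t-\gamma_tE_t)U\|\lesssim t\|\nabla U\|. \tag{10}$$

*Step 2: the principal part.* We claim that
$$\int_0^\infty\|(\Theta_t-\gamma_tE_t)F\|^2\frac{dt}t\lesssim\|F\|^2\qquad(F\in X). \tag{11}$$
With $P_t=e^{t^2\Delta}$, write
$$\Theta_t-\gamma_tE_t=\Theta_t(I-P_t)+(\Theta_t-\gamma_tE_t)P_t-\gamma_tE_t\,E_t(I-P_t).$$

In case 1, $\|\Theta_t\nabla v\|=\|T\Psi_tv\|\lesssim t^{-1}\|v\|$. In case 2, $\|\Theta_t\operatorname{div}U\|\lesssim t^{-1}\|U\|$, since $\|\nabla\Psi_t\|\lesssim t^{-1}$. In both cases
$$\|\Theta_t(I-P_t)F\|\lesssim\|(t|D|)^{-1}(I-P_t)F\|.$$
By (10), the second term contributes at most $Ct\|\nabla P_tF\|$.

For the third term, since $E_th$ is constant on the cubes of $\mathcal D_t$,
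$$\|E_th(\cdot+y)-E_th\|^2\lesssim\min(1,|y|/t)\|h\|^2.$$
Integrating against $|y|^{-n-1/2}dy$ gives $\||D|^{1/4}E_th\|\lesssim t^{-1/4}\|h\|$. By duality,
$$\|E_t(I-P_t)F\|\lesssim\|(t|D|)^{-1/4}(I-P_t)F\|.$$
By Plancherel's theorem, each of the three bounds has $L^2(dt/t)$ norm at most $C\|F\|$. This proves (11).

For a dyadic cube $Q$ of side $\ell$, put $\widehat Q=Q\times(0,\ell]$. By (11) and Carleson's embedding theorem, (8) will follow from
$$\iint_{\widehat Q}|\gamma_t(x)|^2\,\frac{dx\,dt}t\lesssim|Q|. \tag{12}$$

*Step 3: test functions.* Given $Q$ and a unit vector $w$, we construct $F\in X$ with
$$\|F\|^2\le C_1|Q|,\qquad|F_Q-w|\le\tfrac14,\qquad\iint_{\widehat Q}|\gamma_tE_tF|^2\frac{dx\,dt}t\lesssim|Q|. \tag{13}$$
Let $r=\varepsilon\ell$, with $\varepsilon>0$ small.

In case 1, choose $h\in C_c^\infty(2Q)$ with $\nabla h=w$ on $Q$ and $|\nabla h|\lesssim1$. Set $F=\nabla J_rh$. Then $\|F\|\lesssim\|J_rTh\|\lesssim|Q|^{1/2}$, and $J_rh-h=-irJ_rTh$.

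In case 2, set $F=J_r^*(w1_Q)$. Then $\|F\|\lesssim|Q|^{1/2}$, and $F-w1_Q=-ir\sum_k\partial_k(b_k^*F)$ in distributions.

In both cases $F-w=\sum_k\partial_kg_k$ in the interior of $Q$, with $\|g_k\|\lesssim\varepsilon\ell|Q|^{1/2}$. Choose a cutoff $0\le\chi\le1$, compactly supported in that interior, with $|\nabla\chi|\lesssim(\varepsilon\ell)^{-1}$ and $|Q\cap\{\chi\ne1\}|\lesssim\varepsilon|Q|$. Then
$$\Big|\int_Q(F-w)\Big|\le\int_Q(1-\chi)|F-w|+\sum_k\int|g_k||\partial_k\chi|\lesssim\varepsilon^{1/2}|Q|.$$
Fix $\varepsilon$ so that the second part of (13) holds. Since $\|\Psi_tJ_r\|=t\|J_tJ_{-t}TJ_r\|\lesssim t/r$, we have $\|\Theta_tF\|\lesssim(t/r)|Q|^{1/2}$ in both cases. Together with (11), this gives the third part.

*Step 4: stopping time.* Put $N=\sqrt{32}\,C_1$. Cover the nonzero matrices by finitely many cones
$$\Gamma=\Big\{\gamma:\Big|\frac\gamma{|\gamma|}-\nu\Big|\le\frac1{4N}\Big\},\qquad|\nu|=1,$$
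using the operator norm. For one such cone, choose unit vectors $w,w'$ with $\nu^*w'=w$. Since $|\nu y|\ge\operatorname{Re}\langle y,w\rangle$,
$$\gamma\in\Gamma,\quad\operatorname{Re}\langle y,w\rangle\ge\tfrac12,\quad|y|\le N\quad\Longrightarrow\quad|\gamma y|\ge|\gamma|/4. \tag{14}$$

Take $F$ from (13). Let $Q_j$ be the maximal dyadic subcubes of $Q$ for which $\operatorname{Re}\langle F_{Q_j},w\rangle<\frac12$ or $|F_{Q_j}|>N$. Let $B$ be the union of those with $|F_{Q_j}|>N$, and let $Z=Q\setminus\bigcup Q_j$. Then $|B|\le N^{-2}\|F\|^2\le|Q|/(32C_1)$, and
$$\tfrac34|Q|\le\operatorname{Re}\int_Q\langle F,w\rangle\le\tfrac12|Q|+(C_1|Q|)^{1/2}(|Z|+|B|)^{1/2}.$$
Hence $|Z|\ge|Q|/(32C_1)$.

Let $m$ be the measure $|\gamma_t(x)|^2dx\,dt/t$, restricted to $\gamma_t(x)\in\Gamma$ and $\eta<t<1/\eta$. By Step 1, $M=\sup_Qm(\widehat Q)/|Q|$ is finite. On $\widehat Q\setminus\bigcup\widehat Q_j$ we can apply (14) with $y=E_tF(x)$. By (13),
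$$m(\widehat Q)\le C|Q|+\sum_jm(\widehat Q_j)\le\Big(C+\big(1-\tfrac1{32C_1}\big)M\Big)|Q|.$$
Thus $M\le32C_1C$. Let $\eta\to0$ and sum over the cones to obtain (12). ∎

**Proof of Theorem 2.** Lemma 5 and Proposition 6 give the first assertion. In particular, $\operatorname{sgn}T$ is a bounded involution. So $|T|=\operatorname{sgn}(T)T$ has domain $H^1$ and bounded imaginary powers.

For an operator with bounded imaginary powers, the domains of fractional powers are the complex interpolation spaces [H, Theorem 6.6.9]. Therefore $\operatorname{dom}|T|^\alpha=[L^2,H^1]_\alpha=H^\alpha$, and uniformly in $\alpha$,
$$\|u\|+\||T|^\alpha u\|\simeq\|u\|+\||D|^\alpha u\|.$$
The hypotheses are invariant under dilations of $A$, so scaling removes the terms $\|u\|$. Finally, $p_\alpha(T)=\operatorname{sgn}(T)|T|^\alpha$. ∎

## 5. The heat equation: proof of Theorem 3

**(a)** For real $x$, we have $c_\alpha\int_{\mathbb R}|t|^\alpha x^2(x^2+t^2)^{-1}dt=|x|^{1+\alpha}$. The spectral theorem for $D$ gives
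$$c_\alpha\int_{\mathbb R}|t|^\alpha\|DR_t^0u\|^2dt=[u]^2. \tag{15}$$
For $u\in H^1$, the self-adjointness of $D$ and (3), (7), (6), (15) give
$$\operatorname{Re}\mathfrak a(u,u)=c_\alpha\int_{\mathbb R}|t|^\alpha\operatorname{Re}\langle DR_tu,u\rangle\,dt\ge\kappa c_\alpha\int_{\mathbb R}|t|^\alpha\|DR_tu\|^2dt\gtrsim[u]^2.$$

For boundedness, let $A'$ be a second conductivity satisfying (G), with operators $T'$ and $R_t'$. Write
$$R_t-R_t'=R_t^0\,\big[(D-it)R_t'\big]\,(T'-T)R_t .$$
The bracket is uniformly bounded by (6). Hence
$$|\langle(R_t-R'_t)u,Dv\rangle|\lesssim\|A-A'\|_\infty\|DR_t^0u\|\,\|DR_{-t}^0v\|.$$
By Cauchy–Schwarz and (15),
$$c_\alpha\int_{\mathbb R}|t|^\alpha|\langle(R_t-R_t')u,Dv\rangle|\,dt\lesssim\|A-A'\|_\infty[u][v]. \tag{16}$$
Take $A'=I$, whose form is $\langle|D|^\sigma u,|D|^\sigma v\rangle$. This proves the upper bound. Both bounds extend to $H^\sigma$ by density.

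**(b)** For real scalar $u,v\in H^1$,
$$\mathfrak a(u,v)=\int\operatorname{Vec}p_\alpha(T)u\cdot\nabla v.$$
So the weak form of (1) is $\langle u',v\rangle+\mathfrak a(u,v)=\langle f,v\rangle$ for all real $v\in H^\sigma$.

Lions's theorem [B, Theorem 10.9] gives a unique solution in the stated class when the forms are measurable in time, uniformly bounded on $H^\sigma$, and uniformly coercive up to a multiple of $\|u\|^2$. By (a), only measurability remains to be checked.

Suppose $A_m\to A$ boundedly and almost everywhere, with (G) holding uniformly. Then
$$R_t^{(m)}u-R_tu=R_t^{(m)}(T-T_m)R_tu\to0.$$
Dominated convergence in (3) gives $\mathfrak a_{A_m}(u,v)\to\mathfrak a_A(u,v)$ for $u,v\in H^1$, and hence for $u,v\in H^\sigma$. Thus $\mathfrak a_A(u,v)$ is continuous in $A$ for the $L^1_{\rm loc}$ topology on this class. Since $\tau\mapsto A(\tau,\cdot)\in L^1_{\rm loc}$ is measurable, so are the forms.

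**(c)** By (a), the form is closed, accretive and sectorial on complex scalar functions. It therefore generates an analytic contraction semigroup. The solution $u_\alpha$ satisfies
$$\|u_\alpha(\tau)\|^2+2c\int_0^\tau[u_\alpha]^2\le\|u_0\|^2.$$
Since $\alpha\le\sigma$, Theorem 2 shows that $u_\alpha$ and $p_\alpha(T)u_\alpha$ are bounded in $L^2((0,\tau_0)\times\mathbb R^n)$, uniformly in $\alpha$. Let $(u,g)$ be a weak limit of this pair along a sequence $\alpha\to1$.

The convergence lemma for the bounded calculus of $T^*$, applied to $p_\alpha(z)/(z+i)$, gives $p_\alpha(T^*)\phi\to T^*\phi$ for $\phi\in\operatorname{dom}T^*$. Hence $\langle g,\phi\rangle=\langle u,T^*\phi\rangle$ for almost every time. It follows that $u\in L^2(0,\tau_0;H^1)$ and $g=Tu$. Passing to the limit against smooth test functions identifies $u$ as the unique weak solution of the classical equation with initial value $u_0$. ∎

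## 6. Failure at and above the threshold

Let $n=3$ and suppose $\mathcal K$ is not subcritical. In case (I), set $(k_1,k_2,k_3)=(\lambda,\lambda,4\lambda)$. In both cases
$$k_3\ge(\sqrt{k_1}+\sqrt{k_2})^2. \tag{17}$$
Identify diagonal matrices with vectors in $\mathbb R^3$, and let $\Pi\subset\mathcal K$ be the set of permutations of $(k_1,k_2,k_3)$. For $v\in V^3$ write $a\cdot v=\sum a_jv_j$. With $\partial\phi=(e_j\partial_j\phi)_{j=1}^3$, we have $T_a\phi=a\cdot\partial\phi$.

For continuous $\Phi:V^3\to[0,\infty)$, define
$$\Phi^{qc}(v)=\inf\Big\{\int_{(0,1)^3}\Phi(v+\partial\phi)\,dx:\ \phi\in C_c^\infty((0,1)^3;V)\Big\}.$$
This is Dacorogna's formula for the quasiconvex envelope. The envelope is continuous and rank-one convex [D, Theorems 6.9 and 5.3]. Changing one $v_j$ changes one column of the gradient, so $\Phi^{qc}$ is convex in each $v_j\in V$ separately. Also $0\le\Phi^{qc}\le\Phi$.

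**Lemma 7.** *If $\Phi(v)=\min_{a\in\Pi}|a\cdot v|^2$, then $\Phi^{qc}\equiv0$.*

*Proof.* The envelope is homogeneous of degree two. Since $\sqrt\Phi$ is Lipschitz, Minkowski's inequality shows that $\sqrt{\Phi^{qc}}$ is Lipschitz.

Fix a unit vector $y\in V$, and put $g(x)=\Phi^{qc}(x_1y,x_2y,x_3y)$ for $x\in\mathbb R^3$. Let $m(r)$ be the maximum of $g$ over the permutations of $(1,r,r^2)$. For $r>1$ and $\beta>0$,
$$(1,r,r^2)=(1-\theta)(r^3,r,r^2)+\theta(-\beta,r,r^2),\qquad\theta=\frac{r^3-1}{r^3+\beta}.$$
The first point on the right is $r$ times a permutation of $(1,r,r^2)$. Apply separate convexity to this splitting and its permutations, and use $\Phi^{qc}\le\Phi$ at the second point:
$$m(r)\le(1-\theta)r^2m(r)+\theta(k_2r+k_1r^2-k_3\beta)^2 .$$
Rearranging and dividing by $r-1$ gives
$$\big(r^2-(1+r)\beta\big)\,m(r)\le(1+r+r^2)(k_2r+k_1r^2-k_3\beta)^2. \tag{18}$$
By continuity, (18) also holds for $r=1$.

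Choose $r=\sqrt{k_2/k_1}$ and
$$\beta_0=\frac{k_2r+k_1r^2}{k_3}=\frac{k_2(1+r)}{k_3}.$$
Condition (17) says precisely that $(1+r)\beta_0\le r^2$. With $\beta=\beta_0-\varepsilon$, inequality (18) gives
$$(1+r)\,\varepsilon\,m(r)\le(1+r+r^2)k_3^2\varepsilon^2.$$
Letting $\varepsilon\to0$, we get $m(r)=0$.

Now $g$ vanishes at $(1,r,r^2)$. It also vanishes at $(1,r,-(k_1+k_2r)/k_3)$, where $\Phi$ does. Separate convexity gives $g(1,r,0)=0$. Since $g(1,-k_1/k_2,0)=0$ as well, we get $g(1,0,0)=0$. The same argument applies with the coordinates permuted.

Thus $\Phi^{qc}(v)=0$ whenever at most one component of $v$ is nonzero. By the Lipschitz bound, $\Phi^{qc}$ is bounded as a function of each $v_j$ when the other two are fixed. A bounded convex function on $V$ is constant. Hence $\Phi^{qc}\equiv\Phi^{qc}(0)=0$. ∎

**Lemma 8.** *Let $Q$ be an open cube, $a^0\in(0,\infty)^3$, $y\in V$ and $\varepsilon>0$. There are $\phi\in C_c^\infty(Q;V)$ and a measurable $a:Q\to\Pi\cup\{a^0\}$ such that*
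$$\|\phi\|_\infty\le\varepsilon,\qquad\int_Q|T_a\phi-y|^2+|\{a\ne a^0\}|\le\varepsilon|Q|.$$

*Proof.* Let $v^*=(y,y,y)/(k_1+k_2+k_3)$, so that $a\cdot v^*=y$ for every $a\in\Pi$. Define
$$\Phi_1(v)=\min\big\{|a^0\cdot v-y|^2,\ 1+\Phi(v-v^*)\big\}.$$
Lemma 7 gives $\Phi_1^{qc}\le1$. Being bounded and separately convex, $\Phi_1^{qc}$ is constant. Since $\Phi_1$ has a zero, the constant is $0$.

Choose $\phi$ on the unit cube with $\int\Phi_1(\partial\phi)\le\varepsilon$, and let $a(x)\in\Pi\cup\{a^0\}$ attain the minimum defining $\Phi_1(\partial\phi(x))$. Tile $Q$ by cubes of small side $h$, and on each use translates of $h\phi(x/h)$ and $a(x/h)$. ∎

**Proof of Theorem 1(b).** The measurable diagonal fields with values in $\mathcal K$ form a complete metric space $\mathcal X$ under the metric $\int|a-a'|e^{-|x|}dx$. For a dyadic cube $Q$, an element $y$ of a fixed basis of $V$, and $m\in\mathbb N$, put
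$$\mathcal U(Q,y,m)=\big\{a\in\mathcal X:\ \|\phi\|+\|T_a\phi-y1_Q\|<1/m\ \text{ for some }\phi\in C_c^\infty\big\}.$$
This set is open, because $a\mapsto T_a\phi\in L^2$ is continuous for fixed $\phi$.

It is also dense. The fields that are constant on all dyadic cubes of some generation are dense in $\mathcal X$. Given such a field, apply Lemma 8 on each of the finitely many subcubes of $Q$ on which it is constant, and add the resulting functions $\phi$. For small $\varepsilon$, the modified field is close to the given one and lies in $\mathcal U(Q,y,m)$.

By Baire's theorem, the intersection of these countably many sets is a dense $G_\delta$. Let $a$ belong to it. The closure of the graph of $T_a|_{C_c^\infty}$ is a linear space containing every $(0,y1_Q)$. It therefore contains $\{0\}\times L^2$, hence also $C_c^\infty\times\{0\}$, and so equals $L^2\times L^2$. ∎

**Proof of Theorem 1(c).** Take $a$ from part (b). The complexified graph is also dense. So for each $z\in\mathbb C$ and $\varepsilon>0$ there is $u\in C_c^\infty(\mathbb R^3;W)$ with
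$$\|(T_a-z)u\|<\varepsilon\|u\|. \tag{19}$$
For this $u$, inequality (19) survives a sufficiently fine mollification of $a$. Using a cutoff, we may also arrange that $a=(\lambda,\lambda,\lambda)$ outside a ball containing $\operatorname{supp}u$. The values stay in the convex set $[\lambda,\Lambda]^3$. Call the resulting smooth field a *$(z,\varepsilon)$-block*.

Let $(z_m)$ list each point of $\mathbb Q+i\mathbb Q$ infinitely often. Place $(z_m,1/m)$-blocks in disjoint balls tending to infinity, and put $a=(\lambda,\lambda,\lambda)$ elsewhere. For this smooth field, every complex number is an approximate eigenvalue of $T_a|_{C_c^\infty}$. Every closed extension has empty resolvent set, and hence empty $S$-resolvent set.

For the second example, dilate an $(i,1/m)$-block by a factor $L_m$ so large that its derivatives of orders $1,\dots,m$ are at most a prescribed $\eta>0$. The result is an $(i/L_m,\,1/(mL_m))$-block. Place these blocks as before. All derivatives of the field are bounded, and the first derivatives are at most $\eta$. For any closed extension, the resolvent at $i/L_m$ either does not exist or has norm at least $mL_m$. This rules out bisectoriality. ∎

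## 7. Two complements

### The quaternionic equation of [CG1]

The equation proposed in [CG1] is
$$\partial_\tau u=\operatorname{div}\operatorname{Vec}\big(p_\alpha(T)+|T|^\alpha\big)u+f. \tag{20}$$
For $V=\mathbb R_n$, the operator $|T|^\alpha$ preserves the even subalgebra. So $\operatorname{Vec}|T|^\alpha u=0$ for scalar $u$, and (20) coincides with (1). In $\mathbb H$, bivectors are identified with vectors, and the extra term need not vanish. For this variant we need an additional hypothesis.

**Proposition 9.** *Let $V=\mathbb H$ and let the time-independent conductivity $A$ satisfy (G). Let $d(A)$ be its $L^\infty$ distance from the bounded uniformly continuous fields. There is $\varepsilon=\varepsilon(\kappa,\|A\|_\infty)>0$ such that (20) is uniquely solvable as in Theorem 3(b) whenever*
$$d(A)\tan(\pi\alpha/2)<\varepsilon.$$
*In particular, this holds for all $\alpha\in(0,1)$ if $A$ is uniformly continuous.*

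*Proof.* Put $\mathfrak c_A(u,v)=\langle|T_A|^\alpha u,Dv\rangle$ for scalar $u,v\in H^1$. A mollification $A'$ of $A$ is an average of translates, so it satisfies (G) with the same constant. As the mollification radius tends to zero, $\limsup\|A-A'\|_\infty\le2d(A)$. By (4), (16) and the identity $2it(T^2+t^2)^{-1}=R_t-R_{-t}$,
$$|\mathfrak c_A(u,v)-\mathfrak c_{A'}(u,v)|\lesssim\tan(\pi\alpha/2)\,\|A-A'\|_\infty[u][v].$$
For small $\varepsilon$ we can fix $A'$ so that this is at most $\frac c2[u][v]$, with $c$ from Theorem 3(a).

It remains to show that $\mathfrak c_{A'}$ is of lower order. Constants may now depend on $A'$ and $\alpha$. The Clifford relations give $T'^2=L+B$ on $H^2$. Here $L=-\operatorname{div}(A'^2\nabla)$ is a scalar self-adjoint operator with domain $H^2$, and $B$ is a first-order operator with $\|Bw\|\lesssim\|\nabla w\|$.

Scalar functions are orthogonal to $Dv$. So the term $\langle u,Dv\rangle$ coming from (4) vanishes, and
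$$\langle(T'^2+t^2)^{-1}u,Dv\rangle=-\big\langle D(T'^2+t^2)^{-1}B(L+t^2)^{-1}u,\,v\big\rangle .$$
By (6), $\|D(T'^2+t^2)^{-1}\|\lesssim t^{-1}$. Interpolation between $L^2$ and $H^1$ gives $\|\nabla(L+t^2)^{-1}u\|\lesssim t^{-1-\sigma}\|u\|_{H^\sigma}$. Estimate the left side directly for $t\le1$, and use the right side for $t\ge1$. Then (4) gives
$$|\mathfrak c_{A'}(u,v)|\lesssim\Big(\int_0^1t^\alpha dt+\int_1^\infty t^{\alpha-\sigma-1}dt\Big)\|u\|_{H^\sigma}\|v\|.$$
Both integrals converge, since $\alpha<\sigma$. By Young's inequality, $\mathfrak a+\mathfrak c_A$ satisfies the hypotheses of Lions's theorem. ∎

### Bounded bodies

Let $\Omega$ be a bounded, smooth, convex domain. Identify $V=\mathbb R_n$ with the exterior algebra, so that $D=d+d^*$. With either relative or absolute boundary conditions, $D$ is self-adjoint on a closed subspace of $H^1(\Omega)$. Gaffney's inequality $\|\nabla u\|\le\|Du\|$ holds there [CDS]. On scalars, $D^2$ is respectively the Dirichlet or the Neumann Laplacian $-\Delta_\Omega$. Give $T$ the domain of $D$.

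The proof of Proposition 4(i) needs only $\|\nabla u\|\le\|Du\|$. Lemma 5 and Theorem 3(a),(b) use only this inequality, (G), and the self-adjointness of $D$. Hence they hold on $\Omega$ under (5), with $H^\sigma$ replaced on scalars by $\operatorname{dom}(-\Delta_\Omega)^{\sigma/2}$.

In particular, (1) is well posed in a smooth convex body in $\mathbb R^3$ for every measurable conductivity with values in a subcritical set, with the boundary either held at temperature zero or insulated. In the insulated case with $f=0$, testing with $v=1$ shows that total heat is conserved. These boundary conditions are imposed on $T$ itself. They differ from those imposed on $T^2$ in [CDP, CMS1], which we do not treat.
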